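\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\A}{{\cal A}}
\newcommand{\N}{{\cal N}}
\newcommand{\res}{\mathop{\rm res}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}

\begin{document}
\title{\bf VARIABLE COEFFICIENT KdV TYPE EQUATIONS OF ARBITRARY ORDER}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{titlepage}
\maketitle
\begin{abstract}
Suppose that $q_{,t}=K(x,t,q,q_{,1},\dots,q_{,n})$ has symmetries and
canonical densities of unbounded order. We prove, for any $n\ge2$ and with no
assumption on the form of $K$, that it is contact equivalent to a combination,
with coefficients depending only on $t$, of the flows of an autonomous
hierarchy which starts at order three or five.
\end{abstract}
\end{titlepage}

The symmetry approach has produced complete lists of integrable scalar
evolution equations in several classes of low order \cite{IS,SS,MSS,MS}. Such
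lists leave two questions open: whether explicit dependence on $x$ and $t$
brings new equations, and whether higher orders do. G\"urses and Karasu
\cite{GK} found that the nonlinear integrable equations
$q_{,t}=f(x,t)q_{,3}+H(x,t,q,q_{,1})$ reduce to autonomous ones. Bilge
\cite{BIL} extended this to $q_{,t}=q_{,3}+H(x,t,q,q_{,1},q_{,2})$, allowing
first order differential substitutions. Both works proceed case by case. On
the second question, Sanders and Wang \cite{SW} proved that the hierarchy of an
integrable equation $q_{,t}=q_{,n}+F(q,\dots,q_{,n-1})$ starts at order 2, 3 or
5 if the equation is homogeneous and $q$ has nonnegative weight; see \cite{MNW}
for a recent account. Without homogeneity this is a conjecture, recorded in
\cite{MS} for equations with a constant coefficient of $q_{,n}$. For general
right hand sides there are results on the dependence on the highest
derivatives and partial classifications at fixed orders \cite{BIL2,BM}.

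Here we answer both questions for all equations of KdV type, in the sense
defined below. Every such equation has commuting symmetries of all odd orders
$\ge3$, or of all orders $\ge5$ prime to 6 (Proposition 6). A contact
transformation removes $t$ from these symmetries and turns the equation into a
combination of them (Proposition 7). In particular every third order equation
of KdV type, even a fully nonlinear one, is equivalent to an autonomous
equation. When the coefficient of $q_{,n}$ is a function $f(x,t)$, a point
transformation suffices and removes $x$ as well (Proposition 8). The reduction
found in \cite{GK} appears at $n=3$. We begin with the definitions and the idea
of the proof.

The equations under study are
\begin{equation}
q_{,t}=K(x,t,q,q_{,1},\dots,q_{,n}),\qquad
\partial K/\partial q_{,n}\ne0,\quad n\ge2, \label{eq}
\end{equation}
where $q_{,i}=\partial_x^iq$. All statements are local, near a generic point.
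Let $\A$ be the field of complex meromorphic functions of $x$, $t$ and finitely
many $q_{,i}$. The total derivatives are $D$ and $D_t$, and the kernel of $D$
consists of the functions of $t$. We write $F'$, $F''$, $F'''$ for the
Fr\'echet derivatives of $F\in\A$. The order of $F$ is that of the operator
$F'=\sum(\partial F/\partial q_{,i})D^i$. A symmetry is an $S\in\A$ with
$D_tS=K'S$, and $D_S=\sum D^i(S)\,\partial/\partial q_{,i}$. The letter $X$
stands for a symmetry or for $K$; in the latter case $D_X$ means $D_t$. We use
formal pseudo-differential operators over $\A$. The adjoint is denoted by
$\dagger$, the coefficient of $D^{-1}$ by $\res$, and an operator of order at
most $r$ by $O(D^r)$.

We say that (\ref{eq}) is of {\it KdV type} if

{\bf a)} it has symmetries of arbitrarily high order;

{\bf b)} it has a formal recursion operator, that is, an operator $R$ of order
one with $D_t(R)=[K',R]$, and the canonical densities $\rho_j$ defined by
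\begin{equation}
D=\rho_{-1}R+\rho_0+\rho_1R^{-1}+\rho_2R^{-2}+\cdots \label{rho}
\end{equation}
have variational derivatives $\gamma_j=\delta\rho_j/\delta q$ of unbounded
order.

\noindent
The symmetries may depend on $x$ and $t$ and need not commute. Condition
{\bf b} holds for the KdV, mKdV, Calogero--Degasperis--Fokas,
Krichever--Novikov, Harry Dym, Sawada--Kotera and Kaup--Kupershmidt equations,
so the term is wider here than in \cite{BM}. It fails for linear equations and
for the Burgers equation.

We perturb an arbitrary solution by three formal waves with large wave numbers
$k_1,k_2,k_3$, and take the residue $g(k,\lambda)$ of the amplitude of their
triple interaction at $k_1=-k_2=k$, $k_3=\lambda$. To see what to expect,
perturb the solution $q=0$ by the waves $\exp(k_ix+k_i^nt)$ in two familiar
cases. One finds
\begin{align*}
q_{,t}&=q_{,3}+qq_{,1}:& g&=\frac{\lambda}{9k^2(k^2-\lambda^2)},\\
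q_{,t}&=q_{,5}+5qq_{,3}+5q_{,1}q_{,2}+5q^2q_{,1}:&
g&=\frac{2\lambda(k^4+\lambda^4)}{k^2(k^6-\lambda^6)}.
\end{align*}
The powers of $\lambda$ in the Taylor series are $1,3,5,7,\dots$ and
$1,5,7,11,\dots$, which are the orders in the two hierarchies. We shall show
that $g$ always records the orders of a sequence of local symmetries, and that
its poles allow only these two patterns.

Formal recursion operators and formal conservation laws come from
\cite{IS,SS,MSS}, and the formal solution of the linearized equation from
\cite{CLL}. Resonances of wave amplitudes were used to test integrability in
\cite{ZS,MN}. The use of the polynomials $\Delta_m$ below, and of number theory
to find their common factors, is taken from \cite{SW,BSW}. The new steps are to
expand about an arbitrary solution and to obtain the symmetries as residues.

\head{Formal symmetries:}

Put $\nabla_XP=D_X(P)-[X',P]$. This is a derivation of the ring of operators,
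and $\nabla_KR=0$. Linearizing the symmetry condition gives
\begin{equation}
D_t(S')+S'K'=D_S(K')+K'S'. \label{zc}
\end{equation}
Hence $\nabla_S$ commutes with $\nabla_K$, and $\nabla_KS'=O(D^n)$.

Each operator can be written uniquely as $P=\sum a_jR^j$ with $a_j\in\A$. We
call $a(k)=\sum a_jk^j$ its symbol and write $P=a(R)$. The symbol of $D$ is
$\chi(k)=\sum\rho_jk^{-j}$, and that of $DP$ is $(D+\chi)a$. We denote the
symbol of $X'$ by $\theta_X$. The letter $\Phi$ is reserved for symbols with
constant coefficients.

For $a\in\A$ the operator $\nabla_Ka$ has order exactly $n-1$ if $Da\ne0$, and
equals $\partial a/\partial t$ if $Da=0$. Since
$\nabla_KP=\sum(\nabla_Ka_j)R^j$, we obtain:

\smallskip\noindent
$(*)$ if $P$ has order $l$ and $\nabla_KP=O(D^{l+n-2})$, then $a_l$ depends
only on $t$.
\smallskip

Fix $j_0\ge1$ with $\gamma_{j_0}\ne0$ and put $C=j_0+2$. Let
$\nabla_KP=O(D^r)$, and suppose that the highest nonconstant coefficient $a_l$
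of $P$ has $l>r+C$. Subtract the higher terms and multiply by $R^{-l}$. This
gives $Y=\sum_{i\ge0}Y_iR^{-i}$ with $\nabla_KY=O(D^{-C})$, where $Y_0$ is a
nonconstant function of $t$ by $(*)$. The term $dY_0/dt$ in $\nabla_KY$ must
cancel, so the first $i$ with $DY_i\ne0$ is $n-1$. Therefore $[R,Y]$ has order
exactly $1-n$, and by $(*)$ its leading term is $\beta(t)R^{1-n}$.

For an analytic function $F$ define $F(Y)$ by the Cauchy integral of
$F(\nu)(\nu-Y)^{-1}$, coefficient by coefficient. Then
$\nabla_KF(Y)=O(D^{-C})$, and $[R,F(Y)]$ begins with
$\frac{dF}{d\nu}(Y_0)\,\beta R^{1-n}$. By the choice of $F$ this coefficient
can be any function of $t$. Now build
$Z=\sum_{i=0}^{C-1}F_i(Y)R^{n-1-i}$ term by term. At each stage
$\nabla_K(1-[R,Z])=O(D^{n-1-C})$. So if $1-[R,Z]$ has order $-i>-C$, its
leading coefficient is a function of $t$ and can be removed by the choice of
$F_i$. We arrive at $[R,Z]=1+O(D^{-C})$.

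Let $\eta$ be the symbol of $Z$. By (\ref{rho}) the symbol of $DZ$ is
$\chi\eta+\partial_k\chi+O(k^{-C})$, and it is also $(D+\chi)\eta$. Thus
$\partial_k\chi=D\eta+O(k^{-C})$. This makes $\rho_{j_0}$ a total derivative,
which is a contradiction. We have proved:

\head{Proposition 1:} {\it There is a constant $C$ such that
$\nabla_KP=O(D^r)$ implies $P=\Phi(R)+O(D^{r+C})$ for some $\Phi$. In
particular $\nabla_KP=0$ implies $P=\Phi(R)$.}

\head{Linearized equation:}

For a symmetry $S$ we have $\nabla_K\nabla_SR=0$, so $\nabla_SR=b_S(R)$, where
$b_S$ has constant coefficients. For the equation itself put $b_K=0$. We call
$X$ {\it tame} if $\deg b_X\le0$ and {\it isospectral} if $b_X=0$.
Proposition 1 gives $S'=\Phi(R)+O(D^{n+C})$, so $\deg b_S\le n+C$ for every
$S$. The tame symmetries therefore have finite codimension, and by {\bf a}
their orders are unbounded.

Extend the derivations to symbols by $Dk=0$ and $D_Xk=b_X(k)$. If $P=a(R)$,
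then $D_X(P)+PX'$ has the symbol $(D_X+\theta_X)a$. The maps $P\mapsto DP$,
$P\mapsto D_t(P)+PK'$ and $P\mapsto D_S(P)+PS'$ commute, by (\ref{zc}). So we
can adjoin a formal exponential $\psi(k)$ with
\[
D\psi=\chi\psi,\qquad D_X\psi=\theta_X\psi=X'\psi,
\]
and $D$, $D_t$, $D_S$ still commute. In particular
\begin{equation}
D_X\chi=D\theta_X . \label{cons}
\end{equation}
Let $\omega_X$ be the part of $\theta_X$ of degree $\ge2$. For tame $X$ the
left side of (\ref{cons}) has degree at most one, so the coefficients of
$\omega_X$ depend only on $t$. If $X$ has order $m\ge2$, the leading term of
$\omega_X$ is $\kappa_Xk^m$, where
$\kappa_X=\rho_{-1}^m\,\partial X/\partial q_{,m}$.

Next put $\nabla^*_XJ=D_X(J)+JX'+X'^\dagger J$. This map commutes with
$\dagger$, and $\nabla^*_X(JP)=(\nabla_X^*J)P+J\nabla_XP$. Linearizing the
identity $\delta(D_X\rho_j)/\delta q=D_X\gamma_j+X'^\dagger\gamma_j$, we get
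for $X$ of order at most $m$
\begin{equation}
\nabla_X^*\gamma_j'=\Big(\frac{\delta}{\delta q}D_X\rho_j\Big)'+O(D^{2m}).
\label{hess}
\end{equation}
For isospectral $X$ the first term on the right vanishes by (\ref{cons}).

Choose $\gamma_{j_1},\gamma_{j_2},\dots$ of orders $2n+C<s_1<s_2<\cdots$. The
operators $J_i=\gamma'_{j_i}R^{-s_i}$ have order zero, and
$\nabla^*_KJ_i=O(D^{2n-s_i})$. Proposition 1, applied to $J_{i+1}^{-1}J_i$,
gives $J_i=J_{i+1}\Phi(R)+O(D^{2n+C-s_i})$ with $\deg\Phi=0$. Replace $J_{i+1}$
by $J_{i+1}\Phi(R)$ for $i=1,2,\dots$ in turn. The sequence then converges to
an operator $J$ of order zero with $\nabla^*_KJ=0$. Passing to $J+J^\dagger$,
we may assume $J^\dagger=J$.

The first order operator $\frac12(R-J^{-1}R^\dagger J)$ is killed by
$\nabla_K$, so it has the form $\Phi(R)$. Take it as the new $R$. This does not
affect {\bf b}, Proposition 1, or the words tame and isospectral. Now
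\begin{equation}
R^\dagger J=-JR,\qquad \gamma_j'=J\Phi_j(R)+O(D^{2n+C}), \label{J}
\end{equation}
where the second relation is Proposition 1 for $J^{-1}\gamma_j'$.

Let $X$ be tame of order $m$. Choose $\gamma_j$ whose order $s$ exceeds
$2m+2n+C$ and the orders of all $\gamma_i$ with $i<j$. By (\ref{cons}),
$D_X\rho_j$ is a total derivative plus a constant combination of the $\rho_i$
with $i<j$. So (\ref{hess}) gives $\gamma_j'X'+X'^\dagger\gamma_j'=O(D^s)$.
Substituting $X'=\omega_X(R)+O(D)$ and (\ref{J}), we find
\[
J\Phi_j(R)\,[\omega_X(R)+\omega_X(-R)]=O(D^{s+1}).
\]
As $\deg\Phi_j=s$, the polynomial $\omega_X$ is odd.

If $X$ is isospectral, (\ref{hess}) and (\ref{J}) bound the order of
$(\nabla^*_XJ)\Phi_j(R)$ independently of $j$. Hence $\nabla_X^*J=0$, and
$P=R^jJ^{-1}$ satisfies
\begin{equation}
D(P)=DP+PD^\dagger,\qquad D_X(P)=X'P+PX'^\dagger . \label{PP}
\end{equation}
Define $\Pi(k)=\sum_jk^{-j-1}\res(R^jJ^{-1})=\Pi_0+\Pi_1k^{-1}+\cdots$, where
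$\Pi_0\ne0$. By (\ref{J}), for any symbols $a,\tilde a$ the residue of
$a(R)J^{-1}\tilde a(R)^\dagger$ is the coefficient of $k^{-1}$ in
$a(k)\tilde a(-k)\Pi(k)$. Taking residues in (\ref{PP}) for all $j$ gives the
last part of the next statement.

\head{Proposition 2:} {\it There are tame symmetries of arbitrarily high
order. For tame $X$ the polynomial $\omega_X$ is odd, so the order of $X$ is odd
if it is at least 2. For isospectral $X$,}
\begin{equation}
\chi(k)+\chi(-k)=\frac{D\Pi}{\Pi},\qquad
\theta_X(k)+\theta_X(-k)=\frac{D_X\Pi}{\Pi}. \label{pi}
\end{equation}

\head{Interaction of waves:}

Let $r=2$ or $3$. We work with series $w=\sum_{d\le d_0}w_d$, where the
component $w_d$ is a finite $\A$-linear combination of homogeneous elements of
${\mathbb C}(k_1,\dots,k_r)$ of degree $d$. Poles and residues are understood
componentwise. Put $\psi_i=\psi(k_i)$. For tame $X$ we have
$(D_X-X')(w\psi_1\cdots\psi_r)=(L_Xw)\psi_1\cdots\psi_r$, where
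\begin{equation}
L_X=D_X+\sum_i\theta_X(k_i)
-\sum_j\frac{\partial X}{\partial q_{,j}}\Big(D+\sum_i\chi(k_i)\Big)^j .
\label{L}
\end{equation}
If $X$ has order $m\ge2$, the part of $L_X$ of highest degree is multiplication
by $-\kappa_X\Delta_m$, with
\[
\Delta_m=(k_1+\dots+k_r)^m-k_1^m-\dots-k_r^m .
\]
So $L_X$ is inverted by a geometric series, and its inverse creates poles only
on $\Delta_m=0$ and $k_i=0$.

Define $\phi_{ij}=y_{ij}\psi_i\psi_j$, with $y_{ij}=y(k_i,k_j)$, and
$\phi_{123}=z(k_1,k_2,k_3)\psi_1\psi_2\psi_3$ as the unique solutions, for
$X=K$, of
\begin{align}
(D_X-X')\phi_{12}&=X''[\psi_1,\psi_2], \label{two}\\
(D_X-X')\phi_{123}&=X'''[\psi_1,\psi_2,\psi_3]+X''[\phi_{12},\psi_3]
\nonumber\\
&\quad+X''[\phi_{13},\psi_2]+X''[\phi_{23},\psi_1]. \label{three}
\end{align}
By uniqueness $y$ and $z$ are symmetric in their arguments.

The same equations hold for every tame symmetry $S$. To see this let
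$\epsilon_i^2=0$ and put
\[
\hat q=q+\sum_i\epsilon_i\psi_i+\sum_{i<j}\epsilon_i\epsilon_j\phi_{ij}
+\epsilon_1\epsilon_2\epsilon_3\phi_{123},\qquad W_X=D_X\hat q-X[\hat q].
\]
Equations (\ref{two}) and (\ref{three}) say that $W_X=0$. The symmetry
condition gives $(D_t-K'[\hat q])W_S=(D_S-S'[\hat q])W_K=0$. The terms of $W_S$
of degree $\le1$ in the $\epsilon_i$ vanish. A nonzero term of lowest degree
would lie in the kernel of $L_K$, so $W_S=0$.

Apart from $k_i=0$ and the poles of the right hand sides, $y$ and $z$ can
therefore have poles only on common factors of $\Delta_m$ for infinitely many
odd $m$. We use the Skolem--Mahler--Lech theorem \cite{LECH}: over a field of
characteristic zero, a linear recurrence sequence with infinitely many zeros
vanishes on an arithmetic progression. With the Vandermonde determinant it shows
that if $\alpha_i\ne0$ and $\sum\alpha_i^m=0$ for infinitely many $m$, then
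each $\alpha_i$ is a root of unity times some $\alpha_j$ with $j\ne i$. Put
$k_0=-(k_1+\dots+k_r)$, so that $-\Delta_m=\sum_{i=0}^rk_i^m$.

For $r=2$, a common zero with $k_0k_1k_2\ne0$ has $|k_0|=|k_1|=|k_2|$. It is
thus a zero of
\[
Q(k_1,k_2)=k_1^2+k_1k_2+k_2^2 .
\]
For $r=3$, work in the function field of a common irreducible projective curve.
The curve is not a line $k_i=0$, since $\Delta_m$ does not vanish on such a
line. So $k_0,\dots,k_3$ fall into two pairs with constant ratios. They are not
all proportional, so $\sum k_i=0$ forces both ratios to be $-1$. The curve is
therefore a line $k_i+k_j=0$. Altogether, the poles of $y$ and $z$ lie on
\begin{equation}
k_i=0,\qquad k_i+k_j=0,\qquad Q(k_i,k_j)=0\qquad(1\le i\ne j\le r).
\label{poles}
\end{equation}
We distinguish two cases.

\smallskip\noindent
{\bf Case I.} $y$ has no pole on $Q=0$. Put $\N=\{3,5,7,9,\dots\}$.

\noindent
{\bf Case II.} $y$ has a pole on $Q=0$. Put $\N=\{5,7,11,13,\dots\}$, the
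integers $\ge5$ prime to 6.
\smallskip

\noindent
Let $\zeta$ denote either primitive cube root of unity. If $m$ is an odd
multiple of 3, then $\Delta_m(1,\zeta)=-3$. So in Case II equation (\ref{two})
cannot hold for an $X$ of such an order.

To compare expansions, call some linear coordinates in $k$-space fast and the
others slow. The fast degree of a rational function is its order of growth when
the fast coordinates are scaled to infinity. Put $p=k_1+k_2$. We need three
choices.

{\bf i)} $r=2$, with $k=k_1$ fast and $p$ slow. Since $\omega_X$ is odd,
$\omega_X(k_1)+\omega_X(k_2)=p\,\Omega_X$ with a polynomial
$\Omega_X=m\kappa_Xk^{m-1}+\cdots$. By (\ref{L}), $L_X=p\,\Omega_X+M_X$, where
$M_X$ does not raise the fast degree. Indeed, the linear terms of $\chi$ and
$\theta_X$ contribute only multiples of $p$, and $\deg b_X\le0$.

{\bf ii)} One $k_i$ is fast and the others are slow. By the Leibniz rule, the
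part of $L_K$ of highest fast degree is a nonzero multiple of
$k_i^{n-1}(D+\sum_{j\ne i}\chi(k_j))$.

{\bf iii)} $r=3$, with $k_1,k_2$ fast and $k_3$ slow. The part of $L_K$ of
highest fast degree is $-\kappa_K\Delta_n(k_1,k_2)$.

\noindent
In each case $L_K$ raises the fast degree by no more than the fast degree of
$\Delta_n$. The geometric series then bounds the fast degrees of the components
of $y$, and in {\bf ii} and {\bf iii} those of $z$, uniformly. So they can be
re-expanded in decreasing fast degree, with coefficients which are series in
decreasing slow degree. In {\bf ii} and {\bf iii} the operator $L_K$ is
injective on such series. The re-expansions are then the only solutions of
(\ref{two}) and (\ref{three}) of that form.

In {\bf i}, let $N$ bound the fast degree of $y$, and take a tame $S$ of order
$m$. From (\ref{two}),
\[
p\,y=\frac{S''[\psi_1,\psi_2]}{\Omega_S\,\psi_1\psi_2}-\frac{M_Sy}{\Omega_S}.
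\]
The first term is regular at $p=0$. The second has fast degree at most
$N-m+1$. A homogeneous function of degree $d$ with a pole at $p=0$ has fast
degree greater than $d$. So the components of $py$ of degree $\ge N-m+1$ are
regular at $p=0$. Since $m$ is arbitrarily large, all components are, and we
can write
\begin{equation}
y=\frac{G(k)}{\Pi(k)\,p}+\mbox{(regular at $p=0$)},\qquad
G=\sum_iG_ik^i,\quad G_i\in\A. \label{G}
\end{equation}
For isospectral $X$, (\ref{pi}) gives $L_X|_{p=0}=\Pi^{-1}(D_X-X')\Pi$. The
residue of (\ref{two}) is therefore $D_XG=X'G$. This establishes:

\head{Proposition 3:} {\it The order of a tame $X$ lies in $\N$ if it is at
least 2. The pole of $y$ at $p=0$ is at most simple. The $G_i$ are symmetries of
(\ref{eq}), and they commute with every isospectral symmetry.}

\head{The residue of the triple amplitude:}

Let $k_3$ be fast and put $\epsilon_3=0$ in $\hat q$. The substitution
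$q\to\hat q$ commutes with $D$ and $D_t$. Also, $D$ is invertible on multiples
of $\psi_1$, $\psi_2$ and $\psi_1\psi_2$. By (\ref{cons}), the series
\[
\psi_3\exp D^{-1}\big(\chi(k_3)[\hat q]-\chi(k_3)\big)
\]
has logarithmic derivatives $\chi(k_3)[\hat q]$ and $\theta_K(k_3)[\hat q]$. It
thus solves the equation linearized at $\hat q$. By uniqueness it equals
$\psi_3+\epsilon_1\phi_{13}+\epsilon_2\phi_{23}+\epsilon_1\epsilon_2\phi_{123}$.
Taking logarithmic derivatives, we obtain for $k_3$ fast
\begin{gather}
D(y_{13}\psi_1)=\chi(k_3)'[\psi_1],\qquad
D_t(y_{13}\psi_1)=\theta_K(k_3)'[\psi_1], \label{E1}\\
D\big((z-y_{13}y_{23})\psi_1\psi_2\big)
=\chi(k_3)''[\psi_1,\psi_2]+\chi(k_3)'[\phi_{12}]. \label{E2}
\end{gather}

Now let $k_1,k_2$ be fast. Define a derivation $\delta$ by
$\delta F=F'[\psi_3]$ for $F\in\A$ and $\delta\psi_i=\phi_{i3}$ for $i=1,2$. By
(\ref{E1}) with the indices permuted, $\delta$ commutes with $D$ and $D_t$.
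Applied to (\ref{two}), it shows that $\delta\phi_{12}$ solves (\ref{three}).
Hence
\begin{equation}
z\psi_3=y_{12}'[\psi_3]+y_{12}(y_{13}+y_{23})\psi_3 . \label{E3}
\end{equation}

In both expansions, the inverses of the factors (\ref{poles}) other than $p$
have coefficients regular at $p=0$. So both expansions commute with taking the
polar part at $p=0$. By (\ref{E3}) and (\ref{G}) this pole of $z$ is at most
simple:
\[
z=\frac{g(k,\lambda)}{p}+\mbox{(regular at $p=0$)},\qquad k=k_1,\quad
\lambda=k_3 .
\]
The symmetry of $z$ gives $g(-k,\lambda)=g(k,\lambda)$. We have
$\delta\Pi/\Pi=(y(k,\lambda)+y(-k,\lambda))\psi_3$, because by (\ref{pi}) and
(\ref{E1}) both sides have the same image under $D$. The residues of (\ref{E3})
and (\ref{E2}) now read
\begin{align}
\Pi g&=G'[\psi(\lambda)]/\psi(\lambda)
&&\mbox{(components expanded at $\lambda=0$)}, \label{g0}\\
D(\Pi g)&=\chi(\lambda)'[G]
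&&\mbox{(components expanded at $\lambda=\infty$)}. \label{ginf}
\end{align}

We draw three conclusions. First, by (\ref{ginf}) each $\rho_j'[G_i]$ is a
total derivative. By (\ref{cons}) so are the coefficients of
$b_{G_i}\partial_k\chi$. Since $\gamma_{j_0}\neq0$, this forces $b_{G_i}=0$.

Second, the right side of (\ref{E2}) has degree at most one in $k_3$, and at
most zero if $\rho_{-1}$ depends only on $x,t$. As $y_{13}y_{23}$ is regular at
$p=0$, the same bounds hold for the growth of $g$ in $\lambda$.

Third, take $\gamma_j$ of order $s>\deg y+1$. Integration by parts gives
$\rho_j'=\gamma_j+DE$ with a differential operator $E$. By (\ref{E2}), the
coefficient of $k_3^{-j}$ in $(z-y_{13}y_{23})\psi_1\psi_2$ is
\[
D^{-1}\big(\psi_1\gamma_j'[\psi_2]+\gamma_j\phi_{12}\big)
+E'[\psi_2]\psi_1+E\phi_{12}.
\]
Divide by $\psi_1\psi_2$. The top component of the first term is a nonzero
multiple of $k_2^s/p$. The second term is regular at $p=0$. The third has the
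residue $\Pi^{-1}E(G)$, of degree at most $\deg y+1$. So the expansion of $g$ at
$\lambda=\infty$ contains $k^s\lambda^{-j}$. By (\ref{g0}), the expansion at
$\lambda=0$ contains no power of $k$ above $\deg y+1$. The two expansions
differ, and we conclude:

\head{Proposition 4:} {\it The $G_i$ are isospectral, and so commute with each
other. The components of $g$ are $O(\lambda)$ as $\lambda\to\infty$, and $O(1)$
if $\rho_{-1}$ depends only on $x,t$. At least one component is not a Laurent
polynomial.}

\head{The poles of $g$:}

By (\ref{poles}), the poles of $g$ with $k\lambda\ne0$ lie on
$\lambda^6=k^6$. The only polar lines of $z$ through the point $(1,-1,-1)$ are
$k_1+k_2=0$ and $k_1+k_3=0$, and both poles are at most simple. So $g$ has at
most a simple pole at $\lambda=-k$ and, being even in $k$, at $\lambda=k$. In
Case I, (\ref{three}) shows that $z$ has no poles on $Q(k_i,k_j)=0$, so $g$ has
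no further poles.

In Case II write $y=y^++y^-$, where $y^-$ begins with the highest component
$y_d$ that has a pole on $Q=0$. By symmetry $y_d=A/Q^\nu$ with $\nu\ge1$, where
$A(k_1,k_2)$ is symmetric, and is regular and nonzero on both lines of $Q=0$.
Let $\ell$ be the line $k_3=\zeta k_1$. The only polar lines of $z$ through the
point $O=(1,-1,\zeta)$ are $\ell$ and $p=0$. We shall find the singular part of
$z$ on $\ell$.

Pseudo-differential operators act on series $v=w\psi_1\psi_3$, because $D$ is
invertible on them. Here $R$ acts as $k_1+k_3+\Lambda$, where $\Lambda$ does
not raise the degree and commutes with the $k_i$. For a homogeneous
$c\in{\mathbb C}(k,k_2)$, define $c(R,k_2)$ by its Taylor series in $\Lambda$
at $k=k_1+k_3$. The operator ${\cal K}=D_t-K'$ commutes with $R$, hence with
$c(R,k_2)$. Define $T_v$ termwise by
\[
T_v\big(F\,c(k,k_2)\,\psi(k)\psi_2\big)=F\,\psi_2\;c(R,k_2)v,\qquad F\in\A .
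\]
Since $D=\chi(R)$ and $K'=\theta_K(R)$, we have $DT_v=T_vD$ and
${\cal K}T_v=T_v{\cal K}+T_{{\cal K}v}$. Apply this to
$\phi=y(k,k_2)\psi(k)\psi_2$ with $v=\phi_{13}$. By (\ref{two}),
\[
{\cal K}\,T_{\phi_{13}}\phi=K''[\phi_{13},\psi_2]+T_{K''[\psi_1,\psi_3]}\phi .
\]
The last term has no pole on $\ell$. On the right of (\ref{three}), only
$K''[\phi_{13},\psi_2]$ can have one. As $\Delta_n$ does not vanish identically
on $\ell$, the difference $\phi_{123}-T_{\phi_{13}}\phi$ has no pole on $\ell$.

Split $\phi$ and $\phi_{13}$ according to $y=y^++y^-$:
\[
T_{\phi_{13}}\phi=T_{\phi_{13}}\phi^++T_{\phi_{13}^+}\phi^-
+T_{\phi_{13}^-}\phi^- .
\]
Write the first term as $U\psi_1\psi_2\psi_3$. Its only polar line through $O$
is $\ell$. The second term has no pole on $\ell$. The third has top component
$y_d(k_1,k_3)\,y_d(k_1+k_3,k_2)$. So $\tilde z=z-U$ has a simple pole with
residue $g$ at $p=0$, its only other polar line through $O$ is $\ell$, and
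\begin{equation}
\tilde z=y_d(k_1,k_3)\,y_d(k_1+k_3,k_2)+(\mbox{degree}<2d)
+(\mbox{no pole on }\ell). \label{fact}
\end{equation}
For $i>2d$ the function $p\tilde z_i$ is therefore regular at $O$. Hence the
components of $g$ of degree above $2d+1$ are regular at $\lambda=\zeta k$.

The function $p\,Q(k_1,k_3)^\nu\tilde z_{2d}$ is also regular at $O$. On $\ell$
we have $k_1+k_3=-\zeta^2k$ and $Q(k_1+k_3,k_2)=p\,(p+(\zeta-1)k)$. By
(\ref{fact}), the restriction of this function to $\ell$ is
\[
\frac{p\,A(k,\zeta k)\,A(-\zeta^2k,\,p-k)}{p^\nu\,(p+(\zeta-1)k)^\nu}.
\]
Regularity at $p=0$ forces $\nu=1$. The value at $p=0$ is then the value of
$Q(k,\lambda)g_{2d+1}$ at $\lambda=\zeta k$. Now $A$ is symmetric of degree
$d+2$, so $A(-\zeta^2k,-k)=(-1)^dA(k,\zeta^2k)$. To first order near
$\lambda=\zeta k$ we have
$Q(k,\lambda)=\zeta^2(\zeta-1)k^2\,(1-\lambda/(\zeta k))$. Since
$\zeta^2(\zeta-1)^2=-3$, the polar part of $g_{2d+1}$ there is
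\begin{equation}
\frac{(-1)^{d+1}}{3}\,A(1,\zeta)A(1,\zeta^2)\,
\frac{k^{2d+1}}{1-\lambda/(\zeta k)} . \label{resid}
\end{equation}
Its coefficient is the same for both choices of $\zeta$. For the fifth order
example above, $d=-2$ and $A(1,\zeta)=1$, and the coefficient $-1/3$ agrees
with the formula given there. Together with Proposition 4 and the evenness of
$g$ in $k$, this yields:

\head{Proposition 5:} {\it Let $g_e=k^eh(\lambda/k)$ be the highest component
of $g$ which is not a Laurent polynomial. Then
\begin{equation}
h(w)=\tilde h(w)+\sum_{\eta^6=1}\frac{B_\eta}{1-w/\eta},\qquad
B_{-\eta}=(-1)^eB_\eta,\quad B_\zeta=B_{\zeta^2}, \label{h}
\end{equation}
where $\tilde h$ is a Laurent polynomial of degree at most one, and
$B_1,B_\zeta\in\A$ are not both zero. In Case I, $B_\zeta=0$.}

\head{The orders of the symmetries:}

For $j\ge2$ the coefficient of $w^j$ in (\ref{h}) is
\begin{equation}
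h_j=\big(1+(-1)^{e+j}\big)\big(B_1+(\zeta^j+\zeta^{-j})B_\zeta\big).
\label{hj}
\end{equation}
Compare the coefficients of $k^{e-j}$ in (\ref{g0}). The components of $g$
above $g_e$ contribute powers $\lambda^i$ with $i\le1$, and those below $g_e$
contribute powers with $i<j$. So $\sigma_j=G_{e-j}$ satisfies
\begin{equation}
\theta_{\sigma_j}(\lambda)=\Pi_0h_j\lambda^j+O(\lambda^{j-1}). \label{lead}
\end{equation}
Thus $\sigma_j$ has order exactly $j$ whenever $h_j\ne0$, and then $j\in\N$ by
Propositions 3 and 4.

If $e$ were even, $h_2=h_6=0$ would give $B_1=B_\zeta=0$. So $e$ is odd. In
Case I we get $h_j=2B_1\ne0$ for all $j\in\N$. In Case II, $h_3=0$ gives
$B_1=-2B_\zeta$, and then $h_j=-6B_\zeta\ne0$ for all $j\in\N$.

If $K$ and $R$ do not contain $t$, then $S=K$ is an isospectral symmetry. It
commutes with the symmetry $\sigma_j$, which means that
$\partial\sigma_j/\partial t=0$. The symmetry $q_{,1}$ plays the same role for
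$x$. We have reached the first main result.

\head{Proposition 6:} {\it An equation of KdV type has pairwise commuting
symmetries $\sigma_j$ of order $j$ for all $j\in\N$. Here $\N$ is either the
set of odd integers $\ge3$ or the set of integers $\ge5$ prime to 6, and
$n\in\N$. If $K$ and $R$ do not depend explicitly on $t$, or on $x$, then
neither do the $\sigma_j$.}

\medskip
In particular the hierarchy contains an equation of order 3 or 5. This proves
the conjecture recorded in \cite{MS} for equations of KdV type, with no
restriction on the dependence of $K$ on $q_{,n}$.

\head{Removal of $t$:}

The relations (\ref{cons}), (\ref{pi}) and (\ref{two}) are linear in $X$. They
therefore hold for every finite sum $X=K-\sum c_j(t)\sigma_j$, with
$D_X=D_t-\sum c_jD_{\sigma_j}$. Suppose that such an $X$ has order $m\ge2$. By
(\ref{cons}), $\kappa_X$ depends only on $t$. By (\ref{pi}) $m$ is odd, and by
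(\ref{two}) it is prime to 3 in Case II. So $m\in\N$, and subtracting
$(\kappa_X/\kappa_{\sigma_m})\sigma_m$ lowers the order. Starting from $K$, we
obtain after finitely many steps
\begin{equation}
K=\sum_{j\in\N,\;j\le n}c_j(t)\,\sigma_j+K_1(x,t,q,q_{,1}). \label{dec}
\end{equation}
The $\sigma_j$ commute with each other, so they are also symmetries of the
first order equation $q_{,t}=K_1$. Its characteristic field is
\[
V=\partial_t-\frac{\partial K_1}{\partial q_{,1}}\,\partial_x
+\Big(K_1-q_{,1}\frac{\partial K_1}{\partial q_{,1}}\Big)\partial_q
+\Big(\frac{\partial K_1}{\partial x}
+q_{,1}\frac{\partial K_1}{\partial q}\Big)\partial_{q_{,1}} .
\]
Take as new variables the first integrals $\xi,u,u_{,1}$ of $V$ which equal
$x,q,q_{,1}$ at $t=t_0$. This is a contact transformation depending on $t$, and
it turns $q_{,t}=K_1$ into $u_{,t}=0$. Such transformations act in the same
linear way on symmetries and on differences of right hand sides, and they
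preserve commutators and orders $\ge2$. The transformed $\sigma_j$ are
symmetries of $u_{,t}=0$, so they do not contain $t$. This is the second main
result.

\head{Proposition 7:} {\it A contact transformation which keeps $t$ brings any
equation of KdV type to the form
\begin{equation}
u_{,t}=\sum_{j\in\N,\;j\le n}c_j(t)\,\sigma_j(\xi,u,u_{,1},\dots,u_{,j}),
\label{nf}
\end{equation}
where the $\sigma_j$, $j\in\N$, commute and do not depend on $t$. If $n$ is the
least element of $\N$, in particular if $n=3$, the new time
$\tau=\int c_n\,dt$ makes the equation autonomous.}

\medskip
Conversely, (\ref{nf}) has all the $\sigma_j$ as symmetries for any choice of
the $c_j(t)$, so integrability puts no condition on these functions.

\head{Removal of $x$:}

Suppose now that the equation is
\begin{equation}
q_{,t}=f(x,t)\,q_{,n}+H(x,t,q,\dots,q_{,n-1}). \label{sep}
\end{equation}
Since $\kappa_K=f\rho_{-1}^n$ depends only on $t$, the density $\rho_{-1}$
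depends only on $x,t$. The same is then true of every
$\partial\sigma_j/\partial q_{,j}$. By Proposition 4, (\ref{hj}) and
(\ref{lead}) now hold also for $j=1$. As $h_1=h_7$, the symmetry
$\sigma_1=G_{e-1}$ has
$\partial\sigma_1/\partial q_{,1}=\kappa_{\sigma_7}/\rho_{-1}\ne0$. For $X=K_1$
the coefficient of $k$ in (\ref{cons}) is
$D(\rho_{-1}\partial K_1/\partial q_{,1})=\partial\rho_{-1}/\partial t$.
Therefore
\[
K_1=\alpha_0(x,t)\,q_{,1}+\varphi_0(x,t,q),\qquad
\sigma_1=\alpha_1(x,t)\,q_{,1}+\varphi_1(x,t,q).
\]
The fields $V_0=\partial_t-\alpha_0\partial_x+\varphi_0\partial_q$ and
$V_1=-\alpha_1\partial_x+\varphi_1\partial_q$ commute, because $\sigma_1$ is a
symmetry of $q_{,t}=K_1$. Choose $\xi(x,t)$ and $u(x,t,q)$ so that $V_0$
becomes $\partial_t$ and $V_1$ becomes $-\partial_\xi$. Then $K_1$ disappears
and $\sigma_1=u_{,1}$. The $\sigma_j$ commute with $\sigma_1$, so they contain
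neither $\xi$ nor $t$, and their leading coefficients are constants.

Suppose further that $H$ does not contain $q_{,n-1}$. The absence of $k^{n-1}$
from $\omega_K$ shows that $\rho_0$ depends only on $x,t$. By (\ref{pi}),
$\mu=\Pi_0^{1/2}$ satisfies $D\mu=\rho_0\mu$, so it too depends only on $x,t$.
The $k^0$ terms of (\ref{pi}) for $X=K_1$ and $X=\sigma_1$ say that
$\mu\partial_q$ commutes with $V_0$ and $V_1$. We may therefore take
$u=q/\mu+u_0(x,t)$. The new wave $\psi/\mu$ has logarithmic $\xi$-derivative
$\alpha_1(\chi-\rho_0)=\kappa_{\sigma_7}k+O(k^{-1})$. The absence of $k^{j-1}$
from $\omega_{\sigma_j}$ then means that $\sigma_j$ does not contain
$u_{,j-1}$. Our last statement follows.

\head{Proposition 8:} {\it If (\ref{sep}) is of KdV type, a point
transformation $\xi=\xi(x,t)$, $u=u(x,t,q)$ brings it to the form (\ref{nf})
with
\[
\sigma_j=u_{,j}+F_j(u,u_{,1},\dots,u_{,j-1}).
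\]
If $H$ does not contain $q_{,n-1}$, the transformation can be taken affine in
$q$, and $F_j$ does not contain $u_{,j-1}$.}

\medskip
For $n=3$ the last sentence gives the reduction of
$q_{,t}=f(x,t)q_{,3}+H(x,t,q,q_{,1})$ to $u_{,\tau}=u_{,3}+F(u,u_{,1})$ found
in \cite{GK}. For general $n$, the lowest flow $\sigma_3$ or $\sigma_5$ belongs
to the classes of third and fifth order equations which are classified in
\cite{SS,MSS,MS}. Those lists therefore account for all equations (\ref{sep})
of KdV type, of every order.

To sum up, neither higher order nor explicit time dependence produces new
hierarchies of KdV type. Their classification reduces to that of autonomous
equations of orders three and five. We have not treated integrable equations
whose canonical densities have bounded order. The Burgers equation, which has
even order, shows that Propositions 6 and 7 do not extend to them as stated.

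\end{document}
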